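\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}

\begin{document}

\title{Randomized Evasiveness and the Number of Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An \emph{$r$-round} algorithm submits its queries in $r$ batches, choosing each
batch after it has seen the answers to the earlier ones.
Karp and Yao conjectured that randomized algorithms need $\Omega(n^2)$ queries
to decide any nontrivial monotone property of $n$-vertex graphs. The best bound
known is $\Omega(n^{3/2})$, due to Sun and Wang (2026).

We establish the conjectured exponent $2$ for algorithms with few rounds.
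We show that $r$ rounds require $\Omega\bigl(n^2/(168\,r\log^2 n)^{r-1}\bigr)$
queries. So the conjecture holds (a) up to a polylogarithmic factor for any
constant number of rounds, and (b) up to a factor $n^{o(1)}$ for
$o(\log n/\log\log n)$ rounds. The result extends to every Boolean function that
has a transitive group of symmetries and separates the all-$0$ input from the
all-$1$ input. We do not improve the bound for unlimited adaptivity.

The main new tool is a version of Shearer's entropy inequality for decision trees
of arbitrary adaptivity: an algorithm that is unlikely to read any given bit of any
given input learns almost nothing about any event that is not extremely rare.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The framework}
We identify a graph on $[n]=\{1,\dots,n\}$ with its vector of $N=\binom n2$
adjacency bits. A \emph{graph property} $P_n$ is a Boolean function of these bits
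that takes equal values on isomorphic graphs. It is \emph{monotone} if the graphs
having it are closed under removing edges, or closed under adding edges. It is
\emph{nontrivial} if it is not constant.

More generally, a function $f:\{0,1\}^N\to\{0,1\}$ is \emph{weakly symmetric} if it
is invariant under a transitive group of permutations of its variables. Graph
properties are weakly symmetric. A nontrivial monotone one satisfies
$f(\mathbf 0)\ne f(\mathbf 1)$, where $\mathbf 0$ and $\mathbf 1$ are the two constant
inputs.

Let $R(f)$ be the least $T$ such that some randomized algorithm reads at most $T$
variables and, on each input, computes $f$ with error probability at most $1/3$.
Let $R_r(f)$ be the corresponding minimum over algorithms that ask their queries in
at most $r$ rounds. Thus
\[ R_1(f)\ge R_2(f)\ge\dots\ge R_N(f)=R(f). \]

According to the Aanderaa--Rosenberg--Karp (ARK) conjecture, a deterministic algorithm
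for a nontrivial monotone graph property must read all $N$ variables in the worst
case. Its randomized counterpart says that coin tosses save at most a constant factor.

\begin{conjecture}[Karp, Yao]\label{conj:ky}
Every nontrivial monotone graph property satisfies $R(P_n)=\Omega(n^2)$.
\end{conjecture}

\subsection{History}
In the deterministic model the order of magnitude has long been known.
Rivest and Vuillemin (1976) \cite{rv} proved a quadratic bound. Kahn, Saks, and
Sturtevant (1984) \cite{kss} proved the ARK conjecture for prime powers $n$ by a
topological argument. Babai, Banerjee, Kulkarni, and Naik (2010) \cite{bbkn} combined
that argument with results on primes to treat forbidden subgraphs and sparse graphs.
Scheidweiler and Triesch (2013) \cite{st} obtained $n^2/3-o(n^2)$ for general $n$.

In the randomized model even the exponent is open. Yao \cite{yao} gave the first
superlinear bound. King \cite{king} proved $\Omega(n^{5/4})$ and Hajnal \cite{hajnal}
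proved $\Omega(n^{4/3})$. Chakrabarti and Khot \cite{ck} gained a factor
$(\log n)^{1/3}$ for zero-error algorithms. Very recently, Sun and Wang (2026)
\cite{sw26} reached $\Omega(n^{3/2})$. These proofs analyze certificates and their
packings.

A second line of work studies the random graph at the critical probability
$p\le 1/2$ of the property. For zero-error algorithms, Friedgut, Kahn, and Wigderson
\cite{fkw} prove the bound $\Omega(n^2/\max\{pn,\log n\})$, and O'Donnell, Saks,
Schramm, and Servedio \cite{osss} prove $\Omega(n^{4/3}/p^{1/3})$. The latter paper
also gives $\Omega(N^{2/3})$ for all nontrivial monotone weakly symmetric functions.
We work with the same input distribution.

Rounds as a measure of adaptivity go back to Valiant \cite{valiant}; see \cite{cg} for
a systematic study in property testing. For one round, Conjecture~\ref{conj:ky} is an
easy exercise. We are not aware of an earlier general bound for any $r\ge 2$ that is
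better than the bounds for unlimited adaptivity.

\subsection{Shearer's inequality and revealment}\label{sec:shearer}
Let $\nu$ be a product measure and let $\mu$ be any measure on $\{0,1\}^N$. Suppose a
random set $S$ of variables is chosen independently of the input and contains each
variable with probability at most $\theta$. Shearer's inequality \cite{cgfs}, in its
relative entropy form, states that
\[ \E_S\,\KL{\mu_S}{\nu_S}\le\theta\,\KL{\mu}{\nu}. \]
So a $\theta$-fraction of the variables carries at most a $\theta$-fraction of the
information.

The set read by a decision tree does depend on the input. For a randomized algorithm
put
\[ q_e(x)=\Pr[\text{the algorithm reads variable $e$ on input $x$}]. \]
The \emph{revealment} of Schramm and Steif \cite{ss} is
$\max_e\E_{x\sim\nu}\,q_e(x)$. Small revealment does not give a Shearer-type
conclusion: Benjamini, Schramm, and Wilson \cite{bsw} construct balanced functions that
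can be computed exactly with polynomially small revealment. We use instead the
\emph{pointwise revealment} $\max_e q_e(x)$, in which the input is not averaged out.

\subsection{Main results}
Throughout, $\log$ has base $2$ and $\ln$ is the natural logarithm.

\begin{theorem}[Graph properties]\label{thm:graph}
Let $P_n$ be a nontrivial monotone graph property, $n\ge3$. Then {\rm(a)} for every
$r\ge 1$,
\[ R_r(P_n)\ \ge\ \frac{\binom n2}{3\,(168\,r\log^2 n)^{r-1}}\,; \]
{\rm(b)} if $r=o(\log n/\log\log n)$ then $R_r(P_n)\ge n^{2-o(1)}$; and {\rm(c)} for
fixed $\epsilon>0$, an algorithm for $P_n$ that makes $O(n^{2-\epsilon})$ queries needs
at least $(\epsilon/3-o(1))\log n/\log\log n$ rounds.
\end{theorem}

Part (a) improves on the bound of Sun and Wang for all
$r\le(1/6-o(1))\log n/\log\log n$. For larger $r$ it gives nothing new, and
Conjecture~\ref{conj:ky} itself remains open.

Theorem~\ref{thm:graph} follows from a statement that needs neither graphs nor
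monotonicity.

\begin{theorem}[Weakly symmetric functions]\label{thm:weak}
Let $f$ be a weakly symmetric function of $N\ge2$ variables with
$f(\mathbf 0)\ne f(\mathbf 1)$. Then for every $r\ge1$,
\[ R_r(f)\ \ge\ \frac{N}{3\,(42\,r\log^2N)^{r-1}}. \]
\end{theorem}

This covers nontrivial monotone properties of digraphs, of bipartite graphs with parts
of any sizes, and of $k$-uniform hypergraphs. In the last case it gives the exponent
$k$ for few rounds, where \cite{osss} gives $2k/3$ for unlimited adaptivity.

Some restriction on $r$ is necessary in Theorem~\ref{thm:weak}. The balanced binary
AND-OR tree is monotone and weakly symmetric, and it can be evaluated with
$O(N^{0.754})$ queries \cite{sw86}.

Let $\nu_p$ be the measure under which the variables are independent and equal to $1$
with probability $p$. Call $p$ \emph{critical} for $f$ if $\nu_p(f=1)=1/2$. At the cost
of one more logarithm, the lower bound holds for random inputs.

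\begin{theorem}[Random inputs]\label{thm:random}
Let $f$ be as in Theorem~\ref{thm:weak}, with $N$ larger than an absolute constant, and
let $p$ be critical for $f$. If an $r$-round algorithm with at most $T$ queries computes
$f(x)$ with probability at least $2/3$ for $x\sim\nu_p$, then
\[ T\ \ge\ \frac{N}{2000\,\log N\cdot(42\,r\log^2N)^{r-1}}. \]
\end{theorem}

All three theorems rest on the following inequality, which places no limit on the
number of rounds.

\begin{theorem}[Shearer's inequality for decision trees]\label{thm:shearer}
Let $N\ge2$, let $\frac1{2N}\le p\le1-\frac1{2N}$, and write $\nu=\nu_p$. Fix a
randomized decision tree and a number $\theta>0$, and put
\[ W=\{x : \max_e q_e(x)>\theta\}. \]
Let $B\subseteq\{0,1\}^N$ have measure $\beta=\nu(B)>0$. Let $A$ be an event determined
by the coins of the tree and the answers it receives. Then, for $x\sim\nu$,
\[
\Bigl(\sqrt{\Pr[A\mid x\in B]}-\sqrt{\Pr[A]}\Bigr)^2
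\ \le\ 3\log N\left(3\theta\ln\frac1\beta+N\ln(2N)\,\frac{\nu(W)}{\beta}\right).
\]
\end{theorem}

We prove Theorem~\ref{thm:shearer} in Section~\ref{sec:ineq}. Theorems~\ref{thm:weak}
and~\ref{thm:graph} are derived in Section~\ref{sec:worst}, and
Theorem~\ref{thm:random} in Section~\ref{sec:random}.

\section{Preliminaries}

\subsection{Decision trees and rounds}
A deterministic decision tree never queries a variable twice along a path. Its
\emph{transcript} on input $x$ is the sequence of queries and answers. A randomized
decision tree is a probability distribution on the finitely many deterministic trees;
the tree drawn is what we call the \emph{coins}.

In round $j$, an $r$-round algorithm queries a set of variables determined by the
coins and by the answers of rounds $1,\dots,j-1$. By listing the queries of each round
in a fixed order, we regard the algorithm as a randomized decision tree. The same
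applies to each of its initial segments.

\subsection{Relative entropy}\label{sec:entropy}
For distributions $P,Q$ on a finite set let
\[ \KL PQ=\sum_z P(z)\ln\frac{P(z)}{Q(z)}. \]
We use three standard facts \cite{ct}: the chain rule, the convexity of $\KL PQ$ in
$P$, and the fact that applying a map to both distributions does not increase their
relative entropy.

The \emph{Hellinger distance} $h(P,Q)=\|\sqrt P-\sqrt Q\|_2$ is a metric. For every
event $A$ we have
\begin{equation}\label{eq:hell}
\bigl|\sqrt{P(A)}-\sqrt{Q(A)}\bigr|\le h(P,Q)
\qquad\text{and}\qquad h(P,Q)^2\le \KL PQ .
\end{equation}
The first inequality is the triangle inequality for the restrictions of $\sqrt P$ and
$\sqrt Q$ to $A$. The second follows by applying $-\ln t\ge1-t$ to
$t=\sqrt{Q(z)/P(z)}$.

Fix $\nu=\nu_p$ with $0<p<1$, and let $\nu_e$ be the law of $x_e$ under $\nu$. For a
distribution $\mu$ on $\{0,1\}^N$, a variable $e$, and a set $S$ of variables not
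containing $e$, put
\[ I_\mu(e\mid S)=\E_{x\sim\mu}\,\KL{\mu(x_e\mid x_S)}{\nu_e}. \]
Here $\mu(x_e\mid x_S)$ is the conditional law of the $e$-th bit given the bits in $S$.
By convexity,
\begin{equation}\label{eq:mono}
0\le I_\mu(e\mid S)\le I_\mu(e\mid S')\qquad\text{for }S\subseteq S'\not\ni e.
\end{equation}
By the chain rule, for every ordering $e_1,\dots,e_N$ of the variables,
\begin{equation}\label{eq:chain}
\sum_{k=1}^N I_\mu(e_k\mid\{e_{k+1},\dots,e_N\})=\KL\mu\nu .
\end{equation}

\subsection{The critical probability}
A variable $e$ is \emph{pivotal} for $f$ at $x$ if flipping $x_e$ changes $f(x)$.

\begin{lemma}\label{lem:critical}
If $f(\mathbf0)\ne f(\mathbf1)$, then $f$ has a critical probability. Every critical
$p$ satisfies $\frac1{2N}\le p\le1-\frac1{2N}$, and some variable is pivotal at
$x\sim\nu_p$ with probability at least $1/N$.
\end{lemma}

\begin{proof}
Existence follows from the continuity of $p\mapsto\nu_p(f=1)$. At a critical $p$ we
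have $f(x)\neq f(\mathbf0)$ with probability $1/2$. Hence
$1/2\le\nu_p(x\ne\mathbf0)\le pN$, and likewise $1/2\le(1-p)N$. The Efron--Stein
inequality (see \cite[Ch.~8]{od}) gives
\[ \tfrac14=\operatorname{Var}(f)\le p(1-p)\sum_e\Pr[e\text{ is pivotal}]. \]
Since $p(1-p)\le1/4$, the sum is at least $1$.
\end{proof}

\subsection{The general strategy}
A correct algorithm must read a pivotal variable with constant probability; this is the
usual starting point in the area \cite{king,sw26}. So at the end of the computation
the pointwise revealment is constant on many inputs. On the other hand, after we
permute the variables at random, the pointwise revealment of the first round is at most
$T/N$ on every input.

We show that one round can multiply the pointwise revealment by only a polylogarithmic
factor, outside a very small set of inputs. The decision to read $e$ in round $j+1$ is
an event determined by the first $j$ rounds. Suppose it were much more likely than
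average on a set $B$ of polynomially small measure. Then the first $j$ rounds would
distinguish $\nu(\,\cdot\mid B)$ from $\nu$, and Theorem~\ref{thm:shearer} rules this
out. Conditioning on a bad event in order to turn an entropy inequality into a tail
bound is a familiar device; for Shearer's inequality see \cite{glss}.

The proof of Shearer's inequality exposes the variables in one fixed order. This is not
available for decision trees, because the choice of a query may depend on variables
that come later in that order. We pass instead from $\mu$ to $\nu$ by resampling random
blocks of variables whose sizes double. The effect of each block is bounded by
conditioning on \emph{all} other variables, which removes the order from the problem.
The doubling keeps the resulting overestimate within a constant factor.

\section{Shearer's inequality for decision trees}\label{sec:ineq}
In this section we prove Theorem~\ref{thm:shearer}.

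\subsection{Resampling one block}
Let $\lambda$ be a distribution on $\{0,1\}^N$ and let $E\subseteq[N]$. We write
$\lambda^E$ for the distribution obtained by drawing $x\sim\lambda$ and replacing the
bits in $E$ by independent samples from $\nu$. Put
\[ c^\lambda_e(x)=\KL{\lambda(x_e\mid x_{[N]\setminus\{e\}})}{\nu_e}. \]
This quantity does not depend on $x_e$. For $p$ as in Theorem~\ref{thm:shearer} it lies
between $0$ and $\ln(2N)$.

For a deterministic tree $\mathcal T$, let $\mathcal T(\lambda)$ be the law of its
transcript on $x\sim\lambda$, and let $Q(x)$ be the set of variables it reads on $x$.

\begin{lemma}\label{lem:block}
For every deterministic decision tree $\mathcal T$,
\[
\KL{\mathcal T(\lambda)}{\mathcal T(\lambda^E)}\le
\sum_{e\in E}\E_{x\sim\lambda}\bigl[\mathbf 1_{e\in Q(x)}\,c_e^\lambda(x)\bigr].
\]
\end{lemma}

\begin{proof}
Let $z$ be the restriction of $x$ to $[N]\setminus E$. It suffices to bound the
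relative entropy between the two laws of the pair ($z$, transcript). The first component
has the same law under $\lambda$ and under $\lambda^E$.

Substituting $z$ into $\mathcal T$ leaves a decision tree $\mathcal T_z$ on the
variables in $E$. For an internal node $v$ of $\mathcal T_z$, let $e(v)$ be the variable
queried at $v$. Let $X_{z,v}$ be the set of inputs that extend $z$ and lead to $v$.
Under $\lambda^E$, conditioned on $X_{z,v}$, the answer at $v$ has law $\nu_{e(v)}$. By
the chain rule, the relative entropy in question equals
\[ \sum_{z,v}\lambda(X_{z,v})\,\KL{\lambda(x_{e(v)}\mid X_{z,v})}{\nu_{e(v)}}, \]
where terms with $\lambda(X_{z,v})=0$ are omitted.

Membership in $X_{z,v}$ does not depend on the bit $x_{e(v)}$. Therefore
$\lambda(x_{e(v)}\mid X_{z,v})$ is the average, over $x\sim\lambda$ conditioned on
$X_{z,v}$, of the conditional law of this bit given all the others. By convexity, the
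term indexed by $(z,v)$ is at most
\[ \E_{x\sim\lambda}\bigl[\mathbf 1_{x\in X_{z,v}}\,c^\lambda_{e(v)}(x)\bigr]. \]
For fixed $e\in E$, the sets $X_{z,v}$ with $e(v)=e$ partition $\{x:e\in Q(x)\}$.
Summing over $(z,v)$ proves the lemma.
\end{proof}

\subsection{Blocks of doubling size}
Fix a distribution $\mu$. Let $\pi=(e_1,\dots,e_N)$ be a uniformly random ordering of
the variables, and put $S_k=\{e_1,\dots,e_k\}$. For $0\le k\le N-1$ define
\[ \Delta_k=\E_\pi\, I_\mu(e_{k+1}\mid [N]\setminus S_{k+1}). \]
This is the mean of $I_\mu(e\mid S)$ over a uniform variable $e$ and a uniform
$(N-k-1)$-subset $S$ of the other variables. So \eqref{eq:mono} and \eqref{eq:chain}
give
\begin{equation}\label{eq:delta}
\Delta_0\ge\Delta_1\ge\dots\ge\Delta_{N-1}\ge0,\qquad
\sum_{k=0}^{N-1}\Delta_k=\KL\mu\nu .
\end{equation}
This is the monotonicity behind Han's inequalities \cite{han}.

Let $m=\lceil\log N\rceil+1$, and note that $m\le3\log N$. Put $k_0=0$ and
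$k_i=\min\{2^{i-1},N\}$ for $1\le i\le m$, so that $k_0<k_1<\dots<k_m=N$. Define
\[ \mu_i=\mu^{S_{k_i}}\quad(0\le i\le m),\qquad
   E_i=S_{k_{i+1}}\setminus S_{k_i}\quad(0\le i<m). \]
These objects depend on $\pi$. They satisfy $\mu_0=\mu$, $\mu_m=\nu$, and
$\mu_{i+1}=(\mu_i)^{E_i}$.

\begin{lemma}\label{lem:scales}
We have
\[ \E_\pi\sum_{i=0}^{m-1}\sum_{e\in E_i}\E_{x\sim\mu_i}\,c_e^{\mu_i}(x)
   \le3\,\KL\mu\nu . \]
\end{lemma}

\begin{proof}
Under $\mu_i$, the bits in $S_{k_i}$ are independent of the remaining bits, and the
remaining bits have the same joint law as under $\mu$. Hence for $e\in E_i$,
\[ \E_{x\sim\mu_i}\,c^{\mu_i}_e(x)
   =I_\mu\bigl(e\bigm|[N]\setminus(S_{k_i}\cup\{e\})\bigr). \]
For each position $\ell>k_i$, the pair $(S_{k_i},e_\ell)$ has the same law as
$(S_{k_i},e_{k_i+1})$. So the left side of the lemma equals
\[ \sum_{i=0}^{m-1}(k_{i+1}-k_i)\Delta_{k_i}. \]
The term $i=0$ is $\Delta_0\le\KL\mu\nu$. For $i\ge1$ we have
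$k_{i+1}-k_i\le k_i\le2(k_i-k_{i-1})$. By \eqref{eq:delta}, the $i$-th term is then at
most $2\sum_{k_{i-1}\le k<k_i}\Delta_k$. These terms add up to at most $2\KL\mu\nu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shearer}}
Let $\mu=\nu(\,\cdot\mid B)$. Then $\KL\mu\nu=\ln(1/\beta)$, and $\mu\le\nu/\beta$
pointwise. Resampling is a positive linear operation that fixes $\nu$. Therefore
$\mu_i\le\nu/\beta$ for all $i$ and $\pi$, and in particular
\begin{equation}\label{eq:W}
\mu_i(W)\le\nu(W)/\beta .
\end{equation}

Draw $\pi$ and, independently, a deterministic tree $\mathcal T$ from the given
randomized tree. Let $P_i$ be the joint law of $\pi$, $\mathcal T$, and the transcript of
$\mathcal T$ on $x\sim\mu_i$. Then
\[ P_0(A)=\Pr[A\mid x\in B]\qquad\text{and}\qquad P_m(A)=\Pr[A]. \]
The pair $(\pi,\mathcal T)$ has the same law under every $P_i$. We apply
Lemma~\ref{lem:block} to each such pair and average. Since $c_e^{\mu_i}$ does not depend
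on $\mathcal T$, averaging over $\mathcal T$ replaces $\mathbf 1_{e\in Q(x)}$ by
$q_e(x)$. This gives
\[
\KL{P_i}{P_{i+1}}\le\E_\pi\sum_{e\in E_i}\E_{x\sim\mu_i}
\bigl[q_e(x)\,c_e^{\mu_i}(x)\bigr].
\]
Outside $W$ we have $q_e(x)\le\theta$. On $W$ we use $q_e(x)\le1$ and
$c_e^{\mu_i}(x)\le\ln(2N)$. The blocks $E_i$ have $N$ elements in total, so
Lemma~\ref{lem:scales} and \eqref{eq:W} yield
\[
\sum_{i=0}^{m-1}\KL{P_i}{P_{i+1}}\le
3\theta\ln\frac1\beta+N\ln(2N)\,\frac{\nu(W)}\beta .
\]
Finally, by \eqref{eq:hell}, the triangle inequality, and Cauchy--Schwarz,
\[
\Bigl(\sqrt{P_0(A)}-\sqrt{P_m(A)}\Bigr)^2
\le\Bigl(\sum_{i=0}^{m-1} h(P_i,P_{i+1})\Bigr)^2
\le m\sum_{i=0}^{m-1}\KL{P_i}{P_{i+1}} .
\]
Since $m\le3\log N$, the theorem follows. \qed

\section{Few rounds: the worst case}\label{sec:worst}
In this section we prove Theorems~\ref{thm:weak} and~\ref{thm:graph}.

\subsection{Symmetrization}\label{sec:sym}
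Let $f$ be as in Theorem~\ref{thm:weak}, invariant under the transitive group $\Gamma$.
Let $p$ be critical for $f$ and write $\nu=\nu_p$. By Lemma~\ref{lem:critical},
Theorem~\ref{thm:shearer} applies to this $p$.

Consider an $r$-round algorithm that makes at most $T\ge1$ queries, and put
$\delta=T/N$. We modify the algorithm so that it first permutes the variables by a
uniformly random element of $\Gamma$. This preserves the bounds on queries and rounds. It
does not increase the worst-case error, and it does not change the error under $\nu$.

For the modified algorithm let
\[ q^j_e(x)=\Pr[\text{$e$ is read in one of the rounds $1,\dots,j$ on input $x$}]. \]
Since $\nu$ is $\Gamma$-invariant and $\Gamma$ is transitive, $\E_\nu\,q_e^j$ does not
depend on $e$. Moreover $\sum_e q^j_e(x)\le T$. Hence
\begin{equation}\label{eq:avg}
\E_{x\sim\nu}\,q^j_e(x)\le\delta\qquad\text{for all $e$ and $j$.}
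\end{equation}

\subsection{Growth of the pointwise revealment}
Write $L=\log N$. For $1\le j\le r$ set
\[
\theta_j=(42\,rL^2)^{j-1}\delta,\qquad
\eta_j=N^{-3-4(r-j)},\qquad
W_j=\{x:\max_e q^j_e(x)>\theta_j\}.
\]
Note that $\theta_j\ge\delta\ge1/N$.

\begin{lemma}\label{lem:growth}
For $1\le j\le r$ we have $\nu(W_j)\le N\eta_j$. In particular, $\nu(W_r)\le N^{-2}$.
\end{lemma}

\begin{proof}
We use induction on $j$. The first round does not depend on the input. So $q^1_e$ is a
constant, and this constant is at most $\delta$ by \eqref{eq:avg}. Thus $W_1$ is empty.

Assume the statement for some $j<r$. Fix a variable $e$ and let
\[ B=\{x:q^{j+1}_e(x)>\theta_{j+1}\},\qquad\beta=\nu(B). \]
By the union bound over $e$, it suffices to show that $\beta\le\eta_{j+1}$. Suppose
that $\beta>\eta_{j+1}$.

We apply Theorem~\ref{thm:shearer} to the first $j$ rounds of the algorithm, with
$\theta=\theta_j$ and $W=W_j$. Let $A$ be the event that $e$ is read in one of the
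rounds $1,\dots,j+1$. The queries of round $j+1$ are determined by the coins and the
answers of the first $j$ rounds, so $A$ is an admissible event. By the definition of
$B$ and by \eqref{eq:avg},
\[ \Pr[A\mid x\in B]>\theta_{j+1}\qquad\text{and}\qquad\Pr[A]\le\delta\le\theta_j. \]

We estimate the two terms in Theorem~\ref{thm:shearer}. First,
\[ \ln(1/\beta)\le\ln(1/\eta_{j+1})\le4r\ln N\le3rL. \]
Second, the induction hypothesis gives $\nu(W_j)\le N\eta_j=N^{-3}\eta_{j+1}$, so
\[ N\ln(2N)\,\frac{\nu(W_j)}\beta\le\frac{\ln(2N)}{N^2}\le\frac1N\le\theta_j . \]
The right side of Theorem~\ref{thm:shearer} is therefore at most
$3L(9rL+1)\theta_j\le30\,rL^2\theta_j$. It follows that
\[
\sqrt{\theta_{j+1}}<\sqrt{\theta_j}+\sqrt{30\,rL^2\theta_j}
\le(1+\sqrt{30})\sqrt{rL^2\theta_j}.
\]
Since $(1+\sqrt{30})^2<42$, this contradicts the definition of $\theta_{j+1}$.
\end{proof}

Lemma~\ref{lem:growth} does not use the correctness of the algorithm.

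\subsection{Proof of Theorem~\ref{thm:weak}}
Suppose the algorithm computes $f$ with error at most $1/3$ on every input. It must make
a query, so the assumption $T\ge1$ is justified.

By Lemma~\ref{lem:critical}, some variable $e$ is pivotal on a set of inputs of measure
at least $1/N$. Since $\nu(W_r)\le N^{-2}<1/N$, there is an input $x\notin W_r$ at which
$e$ is pivotal.

Let $x'$ be $x$ with the bit $e$ flipped, and run the algorithm on $x$ and on $x'$ with
the same coins. The two outputs agree unless $e$ is read on $x$. The two acceptance
probabilities differ by at least $1/3$. Hence
\[ \frac13\le q^r_e(x)\le\theta_r=(42\,r\log^2N)^{r-1}\,\frac TN . \]
This is the claimed bound. \qed

\subsection{Proof of Theorem~\ref{thm:graph}}
Part (a) is Theorem~\ref{thm:weak} with $N=\binom n2$, since $\log N\le2\log n$.

For $r\le\log n$, the logarithm of the denominator in (a) is at most
\[ 2+r\,(3\log\log n+8). \]
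If $r=o(\log n/\log\log n)$, this is $o(\log n)$, which gives (b).

If an algorithm with $r\le\log n$ rounds makes $O(n^{2-\epsilon})$ queries, the same
quantity must be at least $\epsilon\log n-O(1)$. This gives (c); for $r>\log n$ there
is nothing to prove. \qed

\begin{remark}
The theorems apply, with the loss of a factor $3$, to $r$-round zero-error algorithms
whose \emph{expected} cost is at most $T$ on every input. Stop such an algorithm before
any round that would bring its cost above $3T$. By Markov's inequality the resulting
error is at most $1/3$.
\end{remark}

\section{Few rounds: random inputs}\label{sec:random}

\subsection{Proof of Theorem~\ref{thm:random}}
An algorithm that makes no query errs with probability $1/2$, so $T\ge1$. We symmetrize
as in Section~\ref{sec:sym} and keep the notation of Section~\ref{sec:worst}.

Let $A$ be the event that the algorithm outputs $1$. Put $a_b=\Pr[A\mid f(x)=b]$ for
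$b=0,1$, and $a=\Pr[A]=(a_0+a_1)/2$. The error bound says that $a_1-a_0\ge1/3$. Hence
$a_1-a\ge1/6$, and so
\[ \sqrt{a_1}-\sqrt a\ge\frac{a_1-a}2\ge\frac1{12}. \]
We apply Theorem~\ref{thm:shearer} to the whole algorithm, with $B=f^{-1}(1)$,
$\beta=1/2$, and $\theta=\theta_r$. By Lemma~\ref{lem:growth},
\[
\frac1{144}\le3L\Bigl(3\theta_r\ln2+\frac{2\ln(2N)}N\Bigr)
\le7L\theta_r+O\Bigl(\frac{\log^2N}N\Bigr).
\]
For large $N$ this forces $\theta_r\ge1/(2000L)$, as claimed. \qed

\subsection{A nearly logarithmic loss is necessary}
Theorem~\ref{thm:random} cannot be improved to $\Omega(N)$, even for two rounds and
monotone graph properties.

Consider the property of having no isolated vertex. Its critical probability is
$p=(\ln n+O(1))/n$ \cite{er}. In the first round, query the pairs of a fixed regular
graph of degree $2\lceil(\ln\ln n)/p\rceil$. Call a vertex \emph{suspect} if no edge was
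found at it. Each vertex is suspect with probability at most $1/\ln^2n$. By Markov's
inequality, with probability at least $1-1/\ln n$ there are at most $n/\ln n$ suspects.
In that case, query all remaining pairs at the suspects in the second round; this
decides the property. Otherwise answer arbitrarily.

This algorithm makes $O(n^2\log\log n/\log n)$ queries and errs with probability $o(1)$.
So the exact order $\Omega(n^2)$ in Conjecture~\ref{conj:ky} cannot be obtained from the
critical random graph alone, even for $r=2$.

\end{document}
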